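\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\smallbreak\noindent{\bf Proof.~}}
{\unskip\nobreak\hfill$\Box$\par\medbreak}
\newcommand{\cd}[2]{{\scriptstyle c}D^{#1}(#2)}
\newcommand{\stage}[1]{\par\medskip\noindent{\sc #1}\par\smallskip\noindent}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}

\title{Defining Graphs of Treewidth $k$ in Logarithmic Depth\\
Takes $5k/2$ Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
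Grohe and Verbitsky proved that every graph of treewidth $k$ is definable in
first order logic with counting quantifiers using $4k+4$ variables and
logarithmic quantifier depth. Levet, Rombach, and Sieger reduced the number of
variables to $3k+O(1)$. We determine this number up to an additive constant:
$5k/2+O(1)$ variables suffice, whereas with $5k/2-O(1)$ variables some
$n$-vertex graphs of treewidth at most $k$ require depth $\Omega(n^{1/4})$.
Equivalently, the least dimension in which the Weisfeiler-Leman algorithm
identifies all graphs of treewidth at most $k$ in $O(\log n)$ rounds is
$5k/2\pm O(1)$. Both bounds are proved by playing a pebble game. The upper bound
uses consequences of the classification of finite simple groups.
\end{abstract}

\section{Introduction}

\subsection{The Weisfeiler-Leman algorithm and treewidth}

The $d$-dimensional Weisfeiler-Leman algorithm ($d$-dim WL) tests two graphs for
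isomorphism by repeatedly refining a coloring of their $d$-tuples of vertices.
It \emph{identifies} a graph if it distinguishes it from every non-isomorphic
graph. Cai, F\"urer, and Immerman \cite{CFI} showed that dimension $d$
corresponds to $d+1$ variables in first order logic with counting, and that
rounds correspond to quantifier depth.

Graphs of treewidth $k$ are identified in dimension $k+2$ \cite{GM}, and even in
dimension $k$ \cite{KN}, if the number of rounds is unrestricted. Grohe and
Verbitsky \cite{GV} observed that a round can be carried out in constant
parallel time, and proved that dimension $4k+3$ suffices with $O(k\log n)$
rounds. This put isomorphism of graphs of bounded treewidth in TC$^1$. That
problem is now known to be in logspace \cite{ES}, but the dimension needed for
logarithmically many rounds has remained open. Using Bodlaender's balanced tree
decompositions \cite{Bod}, Levet, Rombach, and Sieger \cite{LRS1,LRS2} lowered it
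to $3k+O(1)$. They asked to close the gap between $3k$ and $k$, and to improve
the lower bound $k/2-O(1)$ of Kiefer and Neuen \cite{KN} when only $O(\log n)$
rounds are allowed.

\subsection{Descriptive complexity of graphs of bounded treewidth}

We answer both questions. Every $n$-vertex graph of treewidth at most $k$ is
defined by a sentence with $5k/2+O(1)$ variables and quantifier depth
$O_k(\log n)$ (see Theorem~\ref{thm:upper}). With $5k/2-O(1)$ variables, depth
$\Omega_k(n^{1/4})$ can be necessary (see Theorem~\ref{thm:lower}). Here $O(1)$
always stands for an absolute constant. We do not optimize the additive
constants, nor the factor in front of $\log n$, which grows much faster with $k$
than in \cite{GV}.

The number $5/2$ is $3\cdot 5/6$. A binary search along a tree decomposition has
to keep track of three separators at a time. We show that five pebbles can do
the work of six separator vertices. The group-theoretic part of this argument is
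in the spirit of the dichotomy between twins and cheap individualization in
\cite{PVV}, and of Babai's unaffected stabilizers theorem \cite{Bab}. The search
for suitable separators borrows the idea of repeating patterns from Simon's
factorization forests \cite{Sim}.

For the lower bound we construct a gadget that computes the sign of a
permutation of six vertices and hides it from any four pebbles. It is built on
the signing of the hypercube given by the Clifford algebra (see, e.g.,
\cite{Hua}), and it splits bits into shares as private circuits do \cite{ISW}.
The gadgets are assembled as in \cite{CFI} along a long grid, following F\"urer
\cite{Fur}.

\subsection{Organization of the paper}

Section \ref{s:game} introduces the logic and the game. Sections \ref{s:groups}
and \ref{s:seps} supply the facts about permutation groups and separations that
are needed for the upper bound, proved in Section \ref{s:upper}. Section
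\ref{s:lower}, which depends only on Proposition \ref{prop:game}, contains the
lower bound.

\section{Logical depth and the pebble game}\label{s:game}

As in \cite{GV}, $\cd p{G,H}$ is the least quantifier depth of a $p$-variable
sentence with counting quantifiers that distinguishes $G$ from $H$, and
$\cd pG=\max_{H\not\cong G}\cd p{G,H}$ is the least depth of such a sentence
defining $G$. We write $n$ for the number of vertices of $G$, and may assume that
$H$ has $n$ vertices too.

The \emph{bijective game} is played with $p$ pairs of pebbles. In a round Spoiler
picks up a pair, Duplicator chooses a bijection $V(G)\to V(H)$, and Spoiler puts
the pair on a vertex and its image. Spoiler wins as soon as the pebbles do not
define a partial isomorphism.

\begin{proposition}[Hella \cite{Hel}]\label{prop:game}
Spoiler can win within $r$ rounds from a given position iff the two pebbled
tuples are distinguished by a $p$-variable formula with counting of depth at most
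$r$.
\end{proposition}

In Sections \ref{s:game}--\ref{s:upper} the graph $G$ has treewidth at most $k$.
A set of vertices is \emph{definable} from some vertices if it is defined, with
these as parameters, by a formula with $2k+O(1)$ variables and depth
$O(k+\log n)$. Connectivity avoiding a definable set is definable by halving. If
the parameters are pebbled, the same formula defines a \emph{counterpart} $X'$ in
$H$ of a definable set $X$. Whenever such a formula has different truth values in
the two graphs, Spoiler \emph{wins fast} by Proposition \ref{prop:game}. This
ends the game, so we always assume that it does not happen. In particular,
Duplicator respects definable sets, and their sizes, inclusions, and adjacencies
are the same in both graphs.

Let $C$ be a connected set of vertices. Spoiler \emph{holds} $C$ if its
neighborhood $N(C)$ is pebbled, one pebble identifies $C$ as a component of
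$G\setminus N(C)$, and there are at most five further pebbles in $C$, the
\emph{markers}, such that no isomorphism from $G[C\cup N(C)]$ to its counterpart
respects the pebbles on $N(C)$ and the markers. All other pebbles can then be
moved freely.

\begin{lemma}\label{lem:select}
Let $Y$ be a definable set consisting of a pebbled set $S$ and some components of
$G\setminus S$. Suppose that no isomorphism $G[Y]\to H[Y']$ respects the pebbles
on $S$ and at most five markers. Then Spoiler has won, or after one more round he
holds one of these components.
\end{lemma}

\begin{proof}
Classify the components by their isomorphism types over $S$, with the markers as
colors. If the pebbles on $S$ form a partial isomorphism, some type occurs a
different number of times in $Y$ and $Y'$. Hence Duplicator's bijection matches
two vertices from components of different types, and Spoiler pebbles them.
Vertices of $S$ without neighbors in the chosen component play no role.
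\end{proof}

\section{Group-theoretic preliminaries}\label{s:groups}

All groups are finite, and $N_{(Q)}$ is the pointwise stabilizer of $Q$ in $N$.
We use the following results.

\begin{proposition}\label{prop:groups}
Let $N$ be a primitive permutation group on $\Omega$.
\begin{enumerate}
\item (Bochert, see \cite[Section 3.3]{DM}) If $N\not\ge\Alt(\Omega)$, then
$N_{(Q)}=1$ for some $Q\subseteq\Omega$ with $|Q|\le|\Omega|/2$.
\item (Seress \cite{Ser}, Dolfi \cite[Lemma 1]{Dol}) If $N\not\ge\Alt(\Omega)$,
then only the identity preserves all parts of a suitable partition of $\Omega$
into at most four parts. Equivalently, two subsets have trivial joint stabilizer.
\item (O'Nan-Scott, see \cite[Chapter 4]{Cam}) $N$ is affine, almost simple, or
of diagonal type, or $\Omega=\Delta^r$ with $r\ge2$ and
$N\le\Sym(\Delta)\wr\Sym(r)$.
\end{enumerate}
Moreover, the outer automorphism group of a finite simple group is solvable
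(Schreier's conjecture, a consequence of the classification).
\end{proposition}

Let $N$ act on a set $T$ of size $m\ge5$. A subgroup is \emph{full} if the group
it induces on $T$ contains $\Alt(T)$, and \emph{large} if that group contains
$\Alt(T\setminus\{a\})$ for some $a$. Assume that $N$ is full. A normal subgroup
that is not full acts trivially on $T$. The intersection of two full normal
subgroups is full, since it contains their commutator.

We call another action of $N$ \emph{essential} if its kernel is not full. The
kernel can then be factored out. The following \emph{descent} will be used
repeatedly. Suppose that $N$ permutes disjoint sets $\Delta_1,\dots,\Delta_r$,
and that its action is essential on their union but not on the indices. Then for
some $i$ the stabilizer $N_i$ of $\Delta_i$ is full and acts essentially on
$\Delta_i$. Indeed, let $M$ be the kernel on the indices. Some
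$M_{(\Delta_i)}=M\cap N_{(\Delta_i)}$ is not full, and both factors are normal in
$N_i$.

\begin{lemma}\label{lem:subsets}
If $N$ acts essentially on $\Delta$, then there are three subsets of $\Delta$
whose joint stabilizer fixes at least $\min(m,6)$ points of $T$.
\end{lemma}

\begin{proof}
By descent we can pass to an orbit, and then to a system of blocks or to a single
block; a nonempty subset of a block determines the block. So let $N$ be faithful
and primitive on $\Delta$. If $N\not\ge\Alt(\Delta)$, apply Proposition
\ref{prop:groups}.2. Otherwise $|\Delta|=m$. For $m\le8$, three subsets separate
all points of $\Delta$. For $m>8$ the actions on $\Delta$ and $T$ are equivalent,
and three subsets single out seven points.
\end{proof}

From now on $m\ge6$.

\begin{lemma}\label{lem:conj}
If $U\le N$ is not large, then there are $j$ conjugates of $U$, $1\le j\le4$, and
a set $Q\subseteq T$ such that the intersection of these conjugates with
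$N_{(Q)}$ fixes at least $\frac65(j+|Q|+1)$ points of $T$.
\end{lemma}

\begin{proof}
Suppose that $U$ preserves a set $J\subset T$ with $2\le|J|\le m/2$. If $|J|=2$,
take conjugates preserving $\{1,2\},\{2,3\},\{4,5\},\{5,6\}$. If $|J|\ge3$, take
conjugates preserving the unions of $\{1,2,4\},\{2,3,5\},\{1,3,6\}$ with a common
set of $|J|-3$ further points. In both cases $1,\dots,6$ are fixed.

Otherwise $U$ is transitive on $T'=T$ or $T'=T\setminus\{a\}$, and does not
induce $\Alt(T')$ or $\Sym(T')$. If it is primitive, take $j=1$ and $Q$ from
Proposition \ref{prop:groups}.1. All of $T$ is fixed, and $2+m/2\le5m/6$.

If $U$ has blocks of size $\beta$, take $Q=\{z\}$ and three conjugates. For
$\beta\ge4$ use the blocks containing $z$, with $z$ removed, as the three sets
above. For $\beta=3$ let the first conjugate have the blocks
$\{z,1,2\},\{3,4,5\}$, the second $\{z,2,3\}$, and the third $\{z,3,4\}$. For
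$\beta=2$ let the first have $\{z,1\},\{2,3\},\{4,5\}$ and the second
$\{1,2\},\{3,4\}$. Each time at least six points are fixed.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $N$ act essentially, by semilinear maps, on the lines (one-dimensional
subspaces) of a finite vector space $V$. Then the stabilizer of some line is not
large, or the joint stabilizer of at most four lines fixes six points of $T$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$ and the standard reductions of \cite{Asc}. We may
assume that $Z\le N\le\Gamma L(V)$, where $Z$ is the group of scalars. Solvable
subgroups are not full, so the actions used below are essential.

If $N$ preserves a proper nonzero subspace, it acts essentially on the lines of
the subspace or of the quotient, and we lift these lines to $V$. If it preserves
a tensor decomposition with both factors fixed, we pass to one factor and
multiply by a fixed vector of the other. If it is semilinear over a larger field,
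we use lines over that field and replace each by a line contained in it. If it
permutes the summands of a direct decomposition, we either descend to a summand,
or apply Lemma \ref{lem:subsets} to the set of summands and choose three vectors
with the resulting supports.

Suppose that none of this occurs. Let $F/Z$ be a minimal normal subgroup of $N/Z$
with $F\le GL(V)$. By Clifford's theorem $F$ is absolutely irreducible.

\emph{Case 1: $F/Z$ is a product of $r$ nonabelian simple groups.} The kernel of
$N$ on the $r$ factors is solvable modulo $F$, by Schreier's conjecture and
Schur's lemma. If $F$ is not full, the action on the factors is thus essential,
and $r\ge5$. Write $V=V_1\otimes\dots\otimes V_r$ accordingly. For every set $J$
of at least two indices there is a vector from which exactly the factors outside
$J$ split off. The stabilizer of its line preserves $J$. Apply Lemma
\ref{lem:subsets}, replacing singletons by their complements.

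If $F$ is full, then $F/Z\cong\Alt(T)$ and $N/F$ is solvable. It suffices to find
a line whose stabilizer in $F$ is not large. If there is none, every line has
stabilizer $F_a$ for some $a\in T$. Take lines $\ell_1,\ell_2$ with stabilizers
$F_a\ne F_b$, and a third line $\ell$ in their span. The derived subgroup of
$F_a\cap F_b$ fixes this span pointwise and is transitive on
$T\setminus\{a,b\}$. So the stabilizer of $\ell$ is, say, $F_a$. Then $[F_a,F_a]$
fixes $\ell$ and $\ell_1$ pointwise, hence fixes $\ell_2$, a contradiction.

\emph{Case 2: $F/Z$ is an elementary abelian $p$-group.} Choose a line $\ell$
whose stabilizer $\Lambda$ in $F$ is maximal. Then $\Lambda$ is abelian, $V$ is
the sum of its eigenspaces, and its centralizer $\Lambda^*$ in $F$ is absolutely
irreducible on each of them. No $e\in\Lambda^*\setminus\Lambda$ has $e^p\in Z^p$,
since $e$ would have an eigenvector in the eigenspace of $\ell$. On
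$\Lambda^*/\Lambda$, a symplectic space under commutation, the map
$e\mapsto e^pZ^p$ is a linear form for odd $p$ and a quadratic form for $p=2$. As
it has no nontrivial zero, $|\Lambda^*/\Lambda|\le4$. The subgroup of $N$
preserving every eigenspace normalizes $\Lambda^*$, and is therefore solvable.

If $N_\ell$ is not large, we are done. Otherwise it is full on $T$, or fixes a
point $a$ and is full on $T\setminus\{a\}$. It acts essentially on the set of
eigenspaces. Lemma \ref{lem:subsets} gives three supports, and hence three lines
that work together with $\ell$.
\end{proof}

\begin{lemma}\label{lem:points}
Let $N$ act essentially on $\Omega$, with all point stabilizers full. Then there
is $Q\subseteq\Omega\cup T$ with $2\le|Q\cap\Omega|\le5$ such that $N_{(Q)}$ fixes
at least $\frac65|Q|$ points of $T$.
\end{lemma}

\begin{proof}
We use induction on $|\Omega|$. By descent we may assume that $N$ is faithful and
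primitive. Fix $u\in\Omega$. If some $N_u\cap N_v$ is not large, Lemma
\ref{lem:conj} applied in $N_u$ finishes the proof.

The kernel $K$ on $T$ is nontrivial, hence transitive. A full minimal normal
subgroup would be isomorphic to $\Alt(T)$ and centralized by $K$, hence regular.
For the image $v$ of $u$ under one of its 3-cycles, $N_u\cap N_v$ would then
centralize a 3-cycle and not be large. So we may assume that the socle lies in
$K$, and we apply Proposition \ref{prop:groups}.3.

The almost simple case is excluded by Schreier's conjecture. In the affine case
take $u$ as the origin and apply Lemma \ref{lem:lines} to $N_u$.

In the diagonal case the action on the $r$ simple factors of the socle is
essential, again by Schreier's conjecture, so $r\ge5$. Points are $r$-tuples
modulo the diagonal, with $u$ the identity. Let $v_J$ have one fixed nontrivial
entry on $J$ and trivial entries elsewhere. Then $N_u\cap N_{v_J}$ preserves the
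partition into $J$ and its complement. Take $u$, $v_{\{1\}}$, and $v_J$ for the
three sets $J$ from Lemma \ref{lem:subsets}.

Finally let $\Omega=\Delta^r$. If the action on the coordinates is essential,
take $u$ and three points that differ from $u$ exactly on the sets given by Lemma
\ref{lem:subsets}. Otherwise the kernel $M$ on the coordinates is full, and
$M\cap K\ne1$ is transitive. Descend to a coordinate; its point stabilizers are
full by this transitivity. The points of $\Delta$ obtained by induction are
extended to points of $\Omega$ that agree in all other coordinates. There are at
least two of them, so they determine the coordinate.
\end{proof}

We now apply this to graphs. Let $Y$ be a vertex-colored graph, $A=\Aut(Y)$, and
$B$ an $A$-invariant set of vertices. A \emph{pin} is a set $Q$ of vertices,
possibly empty, with $|Q\setminus B|\le5$, such that $A_{(Q)}$ fixes at least one
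and at least $\frac65|Q|$ points of $B$. The \emph{rail} of $a\in B$ is
$R_a=\{v: A_v\text{ fixes }a\}$.

\begin{lemma}\label{lem:rails}
If there is no pin, then the rails are pairwise disjoint, and every orbit in $B$
has a system of blocks of size at least $7$ with the following property. Any two
points $a,b$ of a block are exchanged by an automorphism that fixes every vertex
outside $R_a\cup R_b$.
\end{lemma}

\begin{proof}
A vertex in two rails would be a pin, and $A$ has no fixed point in $B$. In each
orbit choose a system of minimal blocks of size greater than 1. Let $T$ be a
block and $N$ its stabilizer, which is primitive on $T$. Fixing a point of $T$
fixes the block. Hence $|T|\ge7$, for otherwise all but one of its points would
form a pin. By Proposition \ref{prop:groups}.1, $N$ is full.

There is no $Q$ with $|Q\setminus B|\le5$ such that $N_{(Q)}$ fixes $f\ge3$ points
of $T$ and $|Q|\le5f/6$. Indeed, if $A_{(Q)}$ preserves $T$, then $Q$ is a pin. If
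it moves $T$ to $T'$, adding a point of $T$ and a point of $T'$ gives a set that
fixes $2f$ points, which is a pin.

By Lemma \ref{lem:conj}, every $N_v$ is therefore large. If it is not full, it
fixes some $a\in T$, and then $v\in R_a$. Otherwise $A_v$ would move $T$ to some
$T'$, and $v$, a point of $T\setminus\{a\}$, and its image in $T'$ would be three
vertices fixing four points. Thus $V(Y)$ consists of the rails $R_a$, $a\in T$,
and the set $\Omega$ of vertices with full stabilizer. By Lemma \ref{lem:points},
$N_{(\Omega)}$ is full, and $N_{(R_a)}$ is full on $T\setminus\{a\}$.

For $I\subset T$ let $M_I$ be the pointwise stabilizer in $N$ of $\Omega$ and of
the rails of $I$. Taking commutators inside $N_{(I)}$, we see by induction that
$M_I$ is full on $T\setminus I$ if $|T\setminus I|\ge5$.

Name the points of $T$ so that $a=1$ and $b=2$. There is an automorphism $\tau$
that induces $(12)(34)$ and moves only vertices of $R_1\cup\dots\cup R_5$. Let
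$\tau_0$ agree with $\tau$ on $R_1\cup R_2$ and be the identity elsewhere. Only
adjacency between $x\in R_1\cup R_2$ and $y\in R_3\cup R_4\cup R_5$ needs checking.
An element of $M_{\{1,2\}}$ takes $y$ to some $y'\in R_6$. Then $xy$, $xy'$,
$\tau(x)y'$, and $\tau(x)y$ are all edges or all non-edges. So $\tau_0$ is an
automorphism.
\end{proof}

\section{Graph-theoretic preliminaries}\label{s:seps}

A \emph{separation} is a pair $s=(A_s,B_s)$ of sets covering $V(G)$, with no edge
between $A_s\setminus B_s$ and $B_s\setminus A_s$. Its \emph{separator} is
$\partial s=A_s\cap B_s$ and its \emph{order} is $|\partial s|$. We write $s\le t$
if $A_s\subseteq A_t$ and $B_s\supseteq B_t$, and then put
$G[s,t]=G[B_s\cap A_t]$. Such a pair $(s,t)$ is
\begin{itemize}
\item \emph{thin} if $G[s,t]$ has treewidth at most $k$ after $\partial s$ and
$\partial t$ are each made a clique;
\item a \emph{slide} if this holds after $\partial s\cup\partial t$ is made a
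clique;
\item a \emph{jump} if it is thin and each of $\partial s$, $\partial t$ is
definable from $\partial s\cap\partial t$ and four more vertices.
\end{itemize}
If consecutive pairs of a chain $t_0\le\dots\le t_l$ are thin, then all its pairs
are thin, by gluing along cliques. For a thin pair $(s,t)$, take a witnessing tree
decomposition and a path from a bag containing $\partial s$ to a bag containing
$\partial t$. The edges of this path give a chain from $s$ to $t$ consisting of
slides, one for each bag on the path. We call it a \emph{sweep}.

\begin{lemma}\label{lem:traverse}
Every thin pair $(s,s')$ is joined by a chain of $O_k(1)$ slides and jumps.
\end{lemma}

\begin{proof}
Call a pair \emph{short} if it is so joined. Let $\lambda\le k+1$ be the least
order of a separation between $s$ and $s'$, both included. We use downward
induction on $\lambda$.

By Menger's theorem, $G[s,s']$ contains $\lambda$ disjoint paths from $\partial s$
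to $\partial s'$. Call the separations of order $\lambda$ between $s$ and $s'$
\emph{tight}. Their separators consist of one vertex from each path. By
submodularity they are closed under meets. If $t\le t'$ are each tight or equal
to $s$ or $s'$, then $(t,t')$ is thin: contract the parts of the paths outside
$G[t,t']$.

If no tight separation lies strictly between such $t$ and $t'$, the pair is short.
Indeed, remove the first and the last proper slide of a sweep and apply the
induction hypothesis to what remains. It thus suffices to treat tight $t\le t'$.
Put $Z=\partial t\cap\partial t'$ and $\mu=\lambda-|Z|$. We use a second induction,
on $\mu$. For $\mu=0$ the pair is a slide.

Call the $\mu$ paths avoiding $Z$ \emph{tracks}. A pair $u\le u'$ of tight
separations between $t$ and $t'$ is \emph{complete} if
$\partial u\cap\partial u'=Z$ and one component of $G[u,u']\setminus Z$ contains
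the pieces of all tracks. An incomplete pair is short by the second induction.
This is clear if $\partial u\cap\partial u'\ne Z$. Otherwise some component $D$
meets some but not all tracks, and the tight separation
$(A_u\cup D,\,(B_u\setminus D)\cup(D\cap\partial u'))$ splits the pair into two
pairs with smaller $\mu$.

Let $h(u,u')$ be the maximum number of consecutive complete pairs between $u$ and
$u'$. If $h(u,u')=O_k(1)$, then $(u,u')$ is short. To see this, cut a maximal chain
of tight separations greedily into minimal complete pairs and an incomplete rest.
Each minimal complete pair is an incomplete pair followed by one step of the
chain.

Put $g=2\mu+1$ and $c=2g+2$. We may assume that $h=h(t,t')>2c$. A pair containing
a complete pair is complete, so there is a chain $t=u_0\le\dots\le u_h=t'$ of
complete pairs. We claim that some tight $d$ between $u_0$ and $u_c$ has a
separator definable from $Z$ and four vertices. The same argument gives $d'$
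between $u_{h-c}$ and $u_h$. By the maximality of $h$ we have
$h(t,d),h(d',t')\le c$, and $(d,d')$ is a jump. So the claim implies the lemma.

Let $F_i$ be the component of $G[u_{i-1},u_i]\setminus Z$ meeting the tracks. Every
vertex lies in at most two of the $F_i$. Choose $x,x',y',y$ outside $Z$ in the
separators of $u_0,u_g,u_{g+2},u_c$, respectively. Let $\mathcal D$ be the family
of $\mu$-sets $D$ disjoint from $Z$ such that $x,x'$ lie in one component of
$G\setminus(Z\cup D)$ and $y',y$ in another. It contains
$\partial u_{g+1}\setminus Z$.

Any $D\in\mathcal D$ avoids some $F_a$ with $a\le g$ and some $F_b$ with
$g+3\le b\le c$. Every path from $x$ to $x'$ avoiding $Z$ meets $F_a$, so $F_a$ is
in the component of $x$. Likewise $F_b$ is in the component of $y$. Hence $D$
consists of one vertex from each track, lying between $F_a$ and $F_b$, and
$Z\cup D$ is the separator of a tight separation between $u_a$ and $u_{b-1}$.

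Let $d$ be the meet of these separations. Then $\partial d\setminus Z$ consists of
the first vertex of $\bigcup\mathcal D$ on each track. These are exactly the
vertices of $\bigcup\mathcal D$ adjacent to the component of $x$ in
$G\setminus(Z\cup\bigcup\mathcal D)$. Membership in $\bigcup\mathcal D$ is
expressed by quantifying over $\mu$ vertices and testing connectivity. This proves
the claim.
\end{proof}

\section{Graphs of bounded treewidth: the upper bound}\label{s:upper}

\begin{theorem}\label{thm:upper}
There are an absolute constant $c$ and a function $f$ such that every graph $G$ of
treewidth at most $k$ with $n\ge2$ vertices satisfies
$$\cd{\lfloor5k/2\rfloor+c}G\le f(k)\log n.$$
\end{theorem}

By the correspondence of \cite{CFI} we obtain the following.

\begin{corollary}
For each fixed $k$, the $(\lfloor5k/2\rfloor+c)$-dim WL identifies all graphs of
treewidth at most $k$ in $O(\log n)$ rounds.
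\end{corollary}

Let $H\not\cong G$. In a \emph{position} $(C;s,r)$, the pair $(s,r)$ is thin, the
set $\partial s\cup\partial r$ is pebbled, and Spoiler holds a component $C$ of
$G\setminus(\partial s\cup\partial r)$ contained in $G[s,r]$. We also require that
$\partial r$ be definable from $\partial s\cap\partial r$ and four more vertices.
This requirement survives when $s$ increases towards $r$.

The position is \emph{one-sided} if $r=(V(G),\emptyset)$. A held set $C$ gives a
one-sided position whenever $G[C\cup N(C)]$, with $N(C)$ made a clique, has
treewidth at most $k$: take $s=(V(G)\setminus C,\,C\cup N(C))$. By Lemma
\ref{lem:select}, Spoiler reaches such a position in the first round.

We first describe the strategy, assuming the following lemma.

\begin{lemma}\label{lem:jump}
In a position $(C;s,r)$, let $(s,t)$ be a jump with $t\le r$. With $5k/2+O(1)$
pebbles and in $O(k)$ rounds, Spoiler can come to hold a component of
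$C\setminus\partial t$, unless he has won or wins fast.
\end{lemma}

For a slide $(s,t)$ the same is achieved by pebbling $\partial t$ and using Lemma
\ref{lem:select}. This takes $2k+O(1)$ pebbles, because
$|\partial s\cup\partial t|\le k+1$. The new component lies in $G[s,t]$ or in
$G[t,r]$. In the first case it gives a position with the pair $(s,t)$ if we made a
jump, and a one-sided position if we made a slide. In the second case it gives a
position with the pair $(t,r)$, provided that this pair is thin.

\stage{A halving stage.}
In a position $(C;s,r)$, fix a tree decomposition witnessing thinness. Choose a
\emph{central} bag, such that each branch at it contains at most half of $C$
outside the bag. If the position is one-sided, take a sweep ending at the central
bag. Otherwise take any sweep. Let $X$ be the bag of the sweep closest to the
central one, and $(t,t')$ the corresponding slide. Apart from their separators,
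$G[s,t]$ and $G[t',r]$ each contain at most half of $C$.

Spoiler follows a chain from $s$ to $t$ given by Lemma \ref{lem:traverse}. Each
member of the chain forms a thin pair with $r$. If his component ever falls behind,
into the slide or jump just made, it has at most $|C|/2$ vertices and the stage
ends. Otherwise he arrives at $t$, pebbles $X$, and uses Lemma \ref{lem:select}.
The new component lies in $G[t',r]$ and is halved, or it lies in a branch at $X$
and gives a one-sided position. In the latter case it is halved if $X$ is central.

A stage lasts $O_k(1)$ rounds, and any two consecutive stages halve $|C|$. So the
game ends within $O_k(\log n)$ rounds, including a possible fast win. It remains
to prove Lemma \ref{lem:jump}.

\stage{Setting up a jump.}
Put $L=\partial s$, $M=\partial t$, $R=\partial r$, and $P=M\cap(L\cup R)$. Note
that $L\cap R\subseteq P$. Spoiler pebbles twelve vertices that together with $P$
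define $L$, $M$, and $R$. These pebbles, those on $P$, and the one identifying $C$
stay on the board. Put $L_0=L\setminus M$, $R_0=R\setminus M$, and $M_0=M\cap C$.

The \emph{side} $Y_1$ is induced by $P\cup L_0\cup M_0$ and the components of
$C\setminus M$ adjacent to $L_0$. The side $Y_2$ is induced by $P\cup R_0\cup M_0$
and the other components. We color the vertices of $P$ individually and give
$L_0,M_0,R_0$ three further colors. All these sets are definable, so there are
counterparts $Y_1',Y_2'$. Let $\sigma$ be the present correspondence on $L\cup R$,
and $W$ the set of markers. Since Spoiler holds $C$, and $P\cup M_0$ separates the
sides, we have:
\begin{itemize}
\item[$(*)$] isomorphisms $Y_1\to Y_1'$ and $Y_2\to Y_2'$ that respect $\sigma$ and
$W$ cannot agree on $M_0$.
\end{itemize}
The \emph{boundary} of a side is its part in $L\cup M\cup R$. By Lemma
\ref{lem:select}, Spoiler's \emph{goal} is to pebble the boundary of one side so
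that no isomorphism of this side respects these pebbles and at most five markers.

\stage{Recording and recalling.}
Spoiler will \emph{record} images of boundary vertices without keeping pebbles on
them. A \emph{step} concerns a side $Y$ and a \emph{target}
$B_0\in\{L_0,R_0,M_0\}$. Let $D$ be the set of recorded vertices in $B_0\cup M_0$.
Put $A=\Aut(Y)_{(D)}$ and $B=B_0\setminus D$. The markers are ignored here.

Spoiler pebbles a set $Q$ with $|Q\setminus B|\le5$, using the pebbles of $\sigma$
on $Q\cap B$ if the target is $L_0$ or $R_0$. Let $E$ be the set of fixed points of
$A_{(Q)}$ in $B$. The step \emph{fails} if no isomorphism $Y\to Y'$ respects the
records on $D$, the pebbles on $Q$, and $\sigma$ on $E$ where it is defined.
Otherwise all isomorphisms respecting $D$ and $Q$ agree on $E$. Spoiler records
these images and removes the pebbles of $\sigma$ from $E\setminus Q$.

Once $D$ is pebbled as recorded, Spoiler can \emph{recall} the step by pebbling
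$E\setminus Q$. If Duplicator's answers agree with the records, the pebbles on
$Q\setminus E$ are released. If not, the step fails at this point: no isomorphism
respects $D$, $Q$, and the pebbles on $E$.

A failure gives Spoiler his goal. He keeps the pebbles on $Q\cup E$ and those used
to record $D$, and releases the others, including the old markers. He recalls in
order the steps that recorded $D$. If one of them fails, he switches to that
earlier failure. Then he pebbles the rest of the boundary of the side on which the
failure occurred. The new markers are $Q\setminus B$.

\stage{Phases 1 and 2.}
Phase 1 has side $Y_1$ and target $L_0$. As long as possible, Spoiler makes a step
in which $Q$ is a pin for $A$ and $B$, or a \emph{transfer}. This is a step with
$Q=\{v\}$, $v\in M_0$, and $E\ne\emptyset$. In a transfer $v$ is recorded too, and
its pebble is never removed.

Suppose that no step fails. We may assume that some isomorphism
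$\theta_0:Y_1\to Y_1'$ respects $\sigma$ and the records, since otherwise Spoiler
proceeds as after a failure. Now Lemma \ref{lem:rails} applies, and no rail meets
$M_0$, because no transfer is possible. Spoiler keeps the pebble on one point of
each block and on the points whose rails contain a marker. He removes the other
pebbles of $\sigma$ from $B$. This loses nothing:
\begin{itemize}
\item[$(\dagger)$] an isomorphism $\theta:Y_1\to Y_1'$ that respects the records
and the kept pebbles can be modified to respect $\sigma$, without being changed on
$M_0\cup W$.
\end{itemize}
Indeed, $\theta_0^{-1}\theta\in A$ preserves every block. It thus permutes the
released points within their blocks, and the exchanges from Lemma \ref{lem:rails}
undo this.

Phase 2 does the same with $Y_2$ and $R_0$.

\stage{Phase 3.}
The target is $M_0$. As long as there is a pin on either side, Spoiler makes the
corresponding step. These steps depend only on records in $M_0$. If none fails,
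Lemma \ref{lem:rails} then applies to both sides. For each side, Spoiler pebbles one
point in each block and all points whose rails contain a marker.

Let $I_i$ be the set of isomorphisms $Y_i\to Y_i'$ that respect $\sigma$, $W$, the
records, and these new pebbles. Suppose that $I_1$ and $I_2$ are nonempty. The
restrictions of $I_i$ to $M_0$ form a coset of a group that preserves every block
of side $i$. If one rail of a block meets $L_0\cup R_0$, then all its rails do, and
the group fixes the block pointwise. In any other block, it contains every
transposition of two points that have not just been pebbled. So this group is a
product of symmetric groups on its orbits. Hence there is a coloring of
$M_0\cup M_0'$ such that the restrictions of $I_i$ are exactly the color-preserving
bijections $M_0\to M_0'$.

By $(*)$, no bijection preserves both colorings. In one more round Spoiler pebbles
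a pair of vertices whose colors differ in one of them. Taking this pebble into
account, we may thus assume that $I_1$, say, is empty.

Spoiler releases the pebbles of Phase 2 other than transfers, and recalls Phases 3
and 1. A failure gives him his goal. If there is none, he pebbles the rest of the
boundary of $Y_1$. By $(\dagger)$ he has reached his goal with the old markers.

\stage{Pebbles and rounds.}
During Phases 1 and 2 there are at most $|L\cup R|+O(1)$ pebbles, since no completed
step increases their number. Let $\tau$ be the number of transfers. A pin uses at
most $5/6$ of a pebble per recorded vertex, a transfer records at least one vertex
of its target, and blocks have size at least 7. So after Phase 2, apart from $P$, at
most $\frac56(|L_0|+|R_0|)+\frac16\tau+O(1)$ pebbles remain. Phase 3 adds at most
$\frac56(|M_0|-\tau)+O(1)$. Each vertex of $P$ lies in at least two of $L,M,R$.
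Therefore the total is at most
$$\tfrac56(|L|+|M|+|R|)+O(1)\le\tfrac52k+O(1).$$
While recalling, Spoiler keeps only pebbles that stand for the boundary of one side,
at most one for each of its vertices, and $O(1)$ others. This is at most $2k+O(1)$.
The jump takes $O(k)$ rounds. This proves Lemma \ref{lem:jump} and Theorem
\ref{thm:upper}.

\section{Graphs of bounded treewidth: the lower bound}\label{s:lower}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c'$ such that for every $k\ge c'$ there are infinitely
many graphs $G$ of treewidth at most $k$ with
$$\cd{\lfloor5k/2\rfloor-c'}G=\Omega_k(n^{1/4}).$$
\end{theorem}

\begin{corollary}
The least $d$ such that the $d$-dim WL identifies all graphs of treewidth at most $k$
in $O(\log n)$ rounds is $5k/2\pm O(1)$. The same holds for $o(n^{1/4})$ rounds.
\end{corollary}

\subsection{Two linear systems on the cube}

Let $F=\FF^6$, with unit vectors $e_i$, dot product $\ip xy$, and Hamming weight $|x|$.
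Let $E$ be the subspace of even vectors, $\one$ the all-ones vector, and
$\bar F=F/\{0,\one\}$. The \emph{antipode} of $x$ is $\bar x=x+\one$, and $\{x,\bar x\}$
is its \emph{class}. Put
$$B(x,y)=\sum_{i<j}x_iy_j,\qquad q(x)=B(x,x)=\binom{|x|}2\bmod2,\qquad
\zeta x=x+\ip x\one\one.$$
The linear map $\zeta$ preserves $q$ and the dot product. Let $\Gamma$ be the group of
maps $\gamma x=Ax+c$, where $A=g\zeta^\eps$, $g\in\Sym(6)$, $\eps\in\FF$, and $c\in E$.
Put $d(\gamma)=\sgn g+\eps$, with the sign written in $\FF$.

For a function $\psi$ from the odd vectors to $\FF$ and $u\in E$, let
$\nabla\psi(u)=(\psi(u+e_i))_{i\le6}\in\bar F$. The family $\nabla\psi$ determines $\psi$
up to a constant. We say that $\psi$ has \emph{holonomy} $d$ if
$\psi(y)+\psi(\bar y)=d$ for all $y$.

A \emph{link} is a pair $(x,w)$ with $x\in E$ and $|w|\in\{1,5,6\}$. Put $R(x,w)=0$ if
$|w|=1$, and $R(x,w)=B(x,w)$ otherwise. A \emph{lift} of $\gamma$ is a family
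$(Z_x)_{x\in F}$ of vectors in $F$ such that, for all links,
\begin{equation}\label{eq:lift}
\ip{Z_x+Z_{x+w}}w=R(x,w)+R(\gamma^{-1}x,A^{-1}w).
\end{equation}

\begin{lemma}\label{lem:main}
Let $\gamma\in\Gamma$.
\begin{enumerate}
\item For every lift there is $\psi$ of holonomy $d(\gamma)$ such that
$Z_u+Z_{\bar u}=\nabla\psi(u)$ in $\bar F$ for all $u\in E$.
\item Let $P$ be a set of at most four fixed points of $\gamma$, and let $X_x\in F$ for
$x\in P$. If $P$ contains an antipodal pair, assume that $A$ is a transposition. If
$P=\{x,\bar x,x',\bar x'\}$ with $x+x'=e_i+e_j$, assume also that $A$ fixes $e_i$ and
$e_j$. Then $\gamma$ has a lift with $Z_x=AX_x+X_x$ for all $x\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B^\gamma(x,w)=B(\gamma^{-1}x,A^{-1}w)$ and $K=B+B^\gamma$. As $A$ preserves $q$, we
have $K(x,w)=C(x,w)+\ell(w)$ with $C$ alternating and $\ell$ linear. Put
$$\varphi(x)=\sum_{i<j}C(e_i,e_j)x_ix_j+\ell(x),\qquad\kappa(x)=K(x,\one),\qquad
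d=\sum_{i<j}C(e_i,e_j).$$
Direct calculation gives
$$\varphi(x)+\varphi(x+e_i)=K(x,e_i),\qquad\varphi(x)+\varphi(\bar x)=\kappa(x)+d,\qquad
\kappa(\bar x)=\kappa(x).$$
For $\eps=0$, $d$ counts the inversions of $g$. Since
$B(\bar e_a,\bar e_b)=B(e_a,e_b)+a+b$ and $\sum_{a<b}(a+b)=105$ is odd, $d=d(\gamma)$ for
$\eps=1$ as well.

If $\eps=0$, the right side of (\ref{eq:lift}) is $0$ for $|w|=1$ and $K(x,w)$ otherwise.
If $\eps=1$, it takes the same form after we add to each $Z_y$ with $y$ odd the vector
representing $B^\gamma(y,\cdot)$, because $q(w)=0$ for $|w|\in\{1,5\}$. We make this
substitution, which does not affect part 1. In terms of
$\psi(x)=\ip{Z_x}\one+\varphi(x)+\kappa(x)$, the equations for $w=e_i,\bar e_i,\one$ and
even $x$ read
\begin{align}
Z_x(i)+Z_{x+e_i}(i)&=0,\label{eq:1}\\
Z_x(i)+Z_{x+\bar e_i}(i)&=\psi(x)+\psi(x+\bar e_i)+d,\label{eq:5}\\
\psi(x)+\psi(\bar x)&=d.\label{eq:6}
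\end{align}
By (\ref{eq:1}), $Z$ is a function on the edges of the cube. Comparing (\ref{eq:5}) at $x$
and $\bar x$ shows that (\ref{eq:6}) holds for odd vectors too. So a solution is the same
as a pair $(Z,\psi)$ such that, for all vertices $x$ and all edges $xy$,
\begin{equation}\label{eq:sys}
\begin{gathered}
\psi(x)+\psi(\bar x)=d,\qquad Z(xy)+Z(\bar x\bar y)=\psi(x)+\psi(y),\\
\textstyle\sum_{y}Z(xy)=\psi(x)+\varphi(x)+\kappa(x).
\end{gathered}
\end{equation}
This proves part 1.

For part 2, note that the prescribed values satisfy (\ref{eq:lift}) on all links within
$P$. Both sides vanish there, since $\gamma x=x$ and $Aw=w$. If $P$ contains an odd
antipodal pair, (\ref{eq:6}) also holds for it, because the prescribed vectors are even
and $\kappa$ vanishes at fixed points. We first extend $\psi$ and then $Z$.

\emph{The values forced on $\psi$.} The prescribed vectors determine $\psi$ on the classes
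of $P$. If $x,\bar x\in P$, then by (\ref{eq:sys}) they also determine it on the
\emph{hexad} of $x$, that is, on the six classes of the vectors $x+e_i$. Where a hexad
contains a class of $P$, the two values agree by (\ref{eq:1}) and (\ref{eq:5}). If two
hexads overlap, then $P=\{x,\bar x,x',\bar x'\}$ with $x+x'=e_i+e_j$, and the common classes
are those of $x+e_i$ and $x+e_j$. As $A$ fixes $e_i$ and $e_j$, the two values there are
$\varphi(x)$ and $\varphi(x')$. They are equal because $K$ vanishes on edges fixed by
$\gamma$. Writing $\Delta\psi(x)=\sum_i\psi(x+e_i)$, we also have $\Delta\psi(x)=\kappa(x)$
whenever $x,\bar x\in P$.

\emph{Extending $\psi$.} We want $\psi(x)+\psi(\bar x)=d$ and $\Delta\psi=\kappa$ everywhere.
Without the forced values this is solvable. Indeed, $\Delta x_1=1$, and every affine
function constant on classes is $\Delta$ of a function constant on classes. The latter
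follows by permuting coordinates in
\begin{align*}
\Delta\big((x_1+x_6)(x_2+x_6)\big)&=1,\\
\Delta\big((x_1+x_6)(x_2+x_6)(x_3+x_6)\big)&=x_1+x_2+x_3+x_6+1.
\end{align*}
Consider the 16 classes of one parity. Solutions differ there by the words orthogonal to the
code spanned by the hexads. So it suffices to show that any codeword supported on the classes
with forced values is a sum of forced hexads.

The hexad of $x$ has indicator $y\mapsto1+q(x+y)$. Hence the codewords are the hexads, their
complements, and the functions $y\mapsto\ip vy+{\rm const}$ with $v\in E$. The nonconstant
ones among the latter have weight 8 and meet each hexad in 2 or 4 classes. Two hexads meet in
2 classes. Thus a nonzero codeword has weight at least 6, and has at least four classes outside
any hexad other than itself. The forced classes of one parity are at most four classes, or a
hexad and at most two more, or two hexads. In the first two cases the assertion follows at once.
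In the last, a nonzero codeword other than the first hexad contains all four classes outside it,
and adding the second hexad leaves a codeword supported on the first.

\emph{Extending $Z$.} The prescribed values on the edges at $P$ are consistent with the second
equation in (\ref{eq:sys}), by (\ref{eq:5}) and the choice of $\psi$. Extend them to all edges
subject to this equation. The error in the third equation is constant on classes, since
$\Delta\psi=\kappa$, and is zero on $P$.

The errors sum to zero over the 32 classes, which we represent by the vectors with $x_6=0$. Indeed,
the left sides sum to the total of $Z$ over the edges in direction 6. Pairing antipodal edges, this
is $\sum_{x_5=0}\psi(x)$. The right sides sum to $\sum_{x_6=0}\psi(x)$, as $\varphi+\kappa$ has
degree at most 2. The difference is $16d=0$.

The graph on the classes (the folded 6-cube) is connected, edge-transitive, and 6-regular, hence
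6-connected \cite{Wat}. So we can join the erroneous classes in pairs by paths avoiding the classes
of $P$. Flipping $Z$ on both lifts of each edge of these paths removes all errors.
\end{proof}

For $\delta\in\FF$, a \emph{$\delta$-family} is a family $(Z_u)_{u\in E}$ in $\bar F$ with
$\ip{Z_u+Z_{u+v}}v=\delta$ whenever $|v|=2$.

\begin{lemma}\label{lem:port}
\begin{enumerate}
\item The families $(Z_u+Z_{\bar u})_u$ arising from $\delta$-families are exactly the $\nabla\psi$
with $\psi$ of holonomy $\delta$.
\item Let $P\subset E$ consist of at most four fixed points of $\gamma$, and let $X_u\in\bar F$ for
$u\in P$. If $P=\{u,u+v,u+v',u+v+v'\}$ with $v,v'$ disjoint and of weight 2, assume that $g$ fixes the
four coordinates of $v+v'$. Then there is a $0$-family with $Z_u=gX_u+X_u$ for all $u\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choosing representatives in $F$, regard a family as a function on the edges of the cube; each edge has
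one even end. A $0$-family sums to zero on every square, so the $0$-families are exactly the $\nabla f$.
Also, $B(u,\cdot)$ is a $1$-family. For $Z_u=\nabla f(u)+\delta B(u,\cdot)$ we get
$\psi(y)=f(y)+f(\bar y)+\delta B(\one,y)$. As $B(\one,\one)=1$, these are exactly the functions of
holonomy $\delta$.

For part 2 we need $gX+X$ to sum to zero on every cycle in the union of the stars at $P$. This holds for
cycles invariant under $x\mapsto gx+c$, and in particular for squares. Three points at pairwise distance 2
have a common neighbor, so a cycle through three points of $P$ is a sum of squares. The same is true of a
cycle through four points, two opposite ones of which are at distance 2. Any other cycle occurs only for
the special $P$ in the statement, and is then fixed edge by edge.
\end{proof}

\subsection{The gadget}

The gadget is a structure of constant size with colors and binary relations. Its vertices and relations
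are as follows.

\begin{itemize}
\item The \emph{wire} $\{1,\dots,6\}$, the \emph{switch} $\{0,1\}$, and six \emph{ports}
$\{(j,0),(j,1)\}$, $1\le j\le6$.
\item \emph{Coordinate vertices} $(a,b,r)$, with $a$ in the wire, $b\in\FF$, and $r$ in the switch. Such a
vertex is related to $a$, to $r$, and to $(a,b,r+1)$.
\item \emph{Points} $x\in F$. A point $x$ is related to $(a,b,r)$ iff $x_a=b+r\ip x\one$.
\item \emph{Stalk vertices}, which lie at \emph{sites} $(j,x)$ and are related to the point $x$. At $(0,x)$
they are the vectors $X\in F$ if $x$ is odd, and the pairs $(X,b)\in F\times\FF$ if $x$ is even. For each
link $(x,w)$, vertices at $(0,x)$ and $(0,x+w)$ with vectors $X,X'$ are related, in this direction, iff
$\ip{X+X'}w=R(x,w)$.

At $(j,u)$, where $1\le j\le6$ and $u\in E$, they are the triples $(X,b,z)\in\bar F\times\FF\times\FF$,
related to the port vertex $(j,z)$. For $|v|=2$, vertices at $(j,u)$ and $(j,u+v)$ with the same $z$ are
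related iff $\ip{X+X'}v=z$.

A stalk vertex over an even point represents the affine function $f(\omega)=\ip X\omega+b$ on $E$.
\item \emph{Network vertices} $(\sigma,\omega,\beta)$. Here $\sigma=(j,u)$ is a site with $u$ even,
$\omega\in E$, and $\beta$ assigns a bit to each of the other 13 sites over the class of $u$. The
\emph{value} of this vertex is the sum of these bits. It is related to the point $u$, and to the stalk
vertices at $\sigma$ for which $f(\omega)$ equals its value. One relation joins network vertices with the
same class and the same $\omega$. Another joins two such vertices $(\sigma,\omega,\beta)$ and
$(\sigma',\omega,\beta')$, $\sigma\ne\sigma'$, iff $\beta(\sigma')=\beta'(\sigma)$.
\end{itemize}
The colors record the kind of a vertex, the parity of its point, and its \emph{index} $j$.

\begin{lemma}\label{lem:parity}
Suppose that an automorphism of the gadget induces $g$ on the wire, adds $\eps$ to the switch, and adds
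$\delta_j$ to port $j$. Then $\sgn g+\eps+\sum_j\delta_j=0$.
\end{lemma}

\begin{proof}
The automorphism takes $(a,b,r)$ to $(ga,b+c_{ga},r+\eps)$ for some vector $c$. Hence it acts on the points
as $\gamma x=g\zeta^\eps x+c$, and $c\in E$.

The relation for a link $(x,w)$ consists of two complete bipartite graphs, which split each of the two sites
according to $\ip Xw$. It follows that the vectors at $(0,x)$ are mapped by $X\mapsto AX+Z^0_{\gamma x}$, where
$Z^0$ is a lift of $\gamma$. Likewise the vertices with $z=0$ at $(j,u)$ are mapped by
$X\mapsto gX+Z^j_{\gamma u}$, where $Z^j$ is a $\delta_j$-family.

Fix a class. The automorphism permutes the indices $\omega$ by some bijection $\omega\mapsto\omega'$. For fixed
$\omega$, it changes $\beta(\sigma')$ at $\sigma$ and $\beta(\sigma)$ at $\sigma'$ by the same constant. So it
changes the values at $(\sigma,\omega)$ by constants $h_\sigma(\omega)$ with $\sum_\sigma h_\sigma(\omega)=0$. The
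image of a stalk vertex with $X=0$ at $\sigma=(j,u)$ shows that
$$\ip{Z^j_{\gamma u}}{\omega_1'+\omega_2'}=h_\sigma(\omega_1)+h_\sigma(\omega_2).$$
Summing over $\sigma$ gives $\sum_{j=0}^6(Z^j_u+Z^j_{\bar u})=0$ in $\bar F$ for all $u\in E$. Now compare
holonomies, using Lemmas \ref{lem:main}.1 and \ref{lem:port}.1.
\end{proof}

An automorphism has \emph{type} $(g,\eps,j)$ if it induces $g$ on the wire, adds $\eps$ to the switch, adds
$\sgn g+\eps$ to port $j$, and fixes the other ports.

\begin{lemma}\label{lem:hide}
\begin{enumerate}
\item Automorphisms of every type exist.
\item Let two gadgets share their wire, and let $\Pi$ be a set of at most four of their vertices. For each
gadget choose $j\ge1$ such that $\Pi$ has no vertex of index $j$ in it. Then there are an odd $g$ and, for each
gadget, an automorphism of type $(g,\eps,j)$ fixing $\Pi$ pointwise. We can take $\eps=0$, except possibly in a
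gadget that contains four vertices of $\Pi$ outside the wire.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Constructing automorphisms.} Choose $\gamma\in\Gamma$, a lift $Z^0$, and $0$-families $Z^i$ for
$i\ne0,j$. By Lemmas \ref{lem:main}.1 and \ref{lem:port}.1, there is a $d(\gamma)$-family $Z^j$ with
$\sum_{i=0}^6(Z^i_u+Z^i_{\bar u})=0$ in $\bar F$.

For each even class choose an affine permutation $\alpha$ of $E$ with linear part $g$. For each site
$\sigma=(i,u)$ over it choose an affine function $h_\sigma$ with linear part $\ip{Z^i_u}\cdot$. The constant terms
are arbitrary, except that at one site $\sigma^*$ of index $j$ we choose it so that $\sum_\sigma h_\sigma=0$.

Map the stalk vertices at $(i,x)$ to $(i,\gamma x)$ by $X\mapsto AX+Z^i_{\gamma x}$ and
$f\mapsto f\circ\alpha^{-1}+h_{\gamma\sigma}$, adding $d(\gamma)$ to $z$ if $i=j$. Map the network vertices by
applying $\gamma$ to the sites and $\alpha$ to $\omega$. Then, for each $\sigma\ne\sigma^*$, add $h_\sigma(\omega)$
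to the bit between $\sigma$ and $\sigma^*$ at both ends. This is an automorphism of type $(g,\eps,j)$. Lifts exist
by Lemma \ref{lem:main}.2 with $P=\emptyset$, so part 1 follows.

\emph{Choosing $A$.} Call points, stalk vertices, and network vertices \emph{based}. We make a list of vectors.
For each wire vertex $a$ or coordinate vertex $(a,b,r)$ in $\Pi$, list $e_a$. In each gadget, if $\Pi$ has based
vertices, let $x_1$ be the point of one of them, and list
\begin{itemize}
\item $x+x_1$, for one point $x$ of each other class over which $\Pi$ has a vertex;
\item for the stalk vertices of $\Pi$ at one site, the differences of their vectors from that of the first one,
represented in $F$;
\item for the network vertices of $\Pi$ over one class, the differences of their $\omega$'s from the first one.
\end{itemize}
A gadget with $t\ge1$ based vertices in $\Pi$ contributes at most $t-1$ vectors in this way.

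If two of the six coordinates agree in all listed vectors, let $A=g$ be their transposition. This is always possible
if the list contains a unit vector or has at most two vectors, since then there are at most five patterns.

Otherwise all four vertices of $\Pi$ are based in one gadget, and three vectors are listed. Their coordinates show six
distinct patterns in $\FF^3$, missing two patterns $\pi,\pi'$. Translation by $\pi+\pi'$ induces a product $g$ of three
disjoint transpositions of the coordinates. The $s$-th vector $x$ has weight $4-\pi_s-\pi'_s$, so
$gx=x+\ip x\one\one=\zeta x$. Thus $A=g\zeta$ fixes the list, and some listed vector is odd. In the other gadget we then
use part 1 with $\eps=0$.

\emph{Checking the hypotheses.} In a gadget with based vertices in $\Pi$, put $\gamma x=A(x+x_1)+x_1$; otherwise put
$\gamma=A$. This fixes all points in the classes met by $\Pi$. It also fixes the wire, switch, and coordinate vertices of
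$\Pi$. Let $P_i$ be the set of $x$ such that $\Pi$ contains a stalk vertex, or at least two network vertices, at $(i,x)$.

If $P_0$ contains an antipodal pair, then $A$ is a transposition. Indeed, if one of the two sites has a stalk vertex of
$\Pi$, then the list is shorter by one than the bound above. If neither has, all four vertices are network vertices over
this class, and all listed vectors are even.

If some $P_i$ is one of the special four-point sets in Lemma \ref{lem:main}.2 or \ref{lem:port}.2, then $\Pi$ consists of
one stalk vertex over each of its points. In this case we take for $A$ a transposition of two coordinates other than those
that must be fixed. It fixes the list. So the hypotheses of both lemmas hold.

\emph{Fixing $\Pi$.} For $x\in P_i$ let $X_x$ and $f$ be the vector and the function of a stalk vertex of $\Pi$ at $(i,x)$,
or zero if there is none. For $i\ne j$ choose $Z^i$ with $Z^i_x=AX_x+X_x$ on $P_i$. Choose each $\alpha$ to have a fixed
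point, and to fix one, hence all, of the $\omega$'s occurring in $\Pi$ over its class. At an even site with $x\in P_i$, put
$h_\sigma=f\circ\alpha^{-1}+f$. Any other site has at most one network vertex of $\Pi$, and we let $h_\sigma$ vanish at its
$\omega$.

Then the chosen stalk vertices are fixed. So are the other stalk vertices of $\Pi$, because $A$ fixes the listed
differences. For every network vertex of $\Pi$ we have $h_\sigma(\omega)=0$, so it is fixed too.
\end{proof}

\subsection{Duplicator's strategy}

Take a grid of \emph{cells} $(i,s)$, with rows $1\le i\le w$ and columns $1\le s\le N$, and wires $T_{i,s}$,
$0\le s\le N$. Cell $(i,s)$ has a left gadget with wire $T_{i,s-1}$ and a right gadget with wire $T_{i,s}$. Their switches,
and their ports with the same index $j\le5$, are joined by the identity matching. Port 6 of the left gadget of $(i,s)$ is
joined in the same way to port 6 of the right gadget of $(i+1,s)$. Different wires and gadgets use different colors. The
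vertices of unmatched ports and of the wires $T_{i,0},T_{i,N}$ get individual colors.

We turn this into an uncolored graph $G$. For each relation of each gadget, add two freshly colored copies of the gadget's
vertex set. Join each copy to its original, and join the first copy of $x$ to the second copy of $y$ iff the relation holds
for $(x,y)$. Then encode the $m$-th color by $m+1$ pendant leaves. Isomorphisms of the graphs and of the structures
correspond to each other, and a pebble on a new vertex can be treated as a pebble on its original.

The graph has $n=O(w^2N^2)$ vertices. Its treewidth is at most $6w+O(1)$: go through the cells column by column, keeping in
a bag the current cell, the ports matched to it, and one wire from each other row.

For a cell $c$, let $G^c$ be $G$ with the matching of port 1 crossed in $c$. Then $G\not\cong G^c$. Indeed, sum the
equations of Lemma \ref{lem:parity} over all gadgets for a supposed isomorphism. All terms cancel in pairs or vanish,
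except at the crossed port, and we get $1=0$. Let $H=G^c$ for some $c$.

Assign the wire $T_{i,s}$ to column $s$, and $T_{i,0}$ to column 1. A column is \emph{free} if it has no pebbles.

\begin{lemma}\label{lem:move}
Let cells $c,c'$ lie in free columns, with fewer than $5w$ pebbles in the columns between them. Then there is an isomorphism
$G^{c'}\to G^c$ that fixes all pebbled vertices and preserves the columns.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hide}.1, a gadget has an automorphism that flips ports 1 and 6 and fixes the wire, the switch, and the
other ports. Applying it to two vertically matched gadgets moves the crossing within a free column.

Some row has at most four pebbles between the two free columns, and we move the crossing along it. In every intermediate cell
choose $j\le5$ such that neither gadget has a pebble of index $j$. In the two end cells take $j=1$. Apply Lemma
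\ref{lem:hide}.2 to each wire between the end cells. If all $\eps$ are zero, the automorphisms fit together in each
intermediate cell, and they toggle the crossing in the two end cells.

If one gadget needs $\eps=1$, it contains all four pebbles. We then use $\eps=1$ also in the other gadget of its cell, which
Lemma \ref{lem:hide}.1 allows for any odd permutation of that gadget's wire.
\end{proof}

Let there be $p=15w-1$ pairs of pebbles, and let $r$ be the number of rounds. Put $\ell=2pr+2$ and $N=(2r+1)\ell$.
Duplicator maintains an interval $I$ of columns containing fewer than $5w$ pebbles, a cell $c$ in a free column of $I$, and an
isomorphism $G^c\to H$ that respects the pebbles. Since the column of $c$ is free, the pebbles then form a partial isomorphism
from $G$ to $H$. Initially $I$ consists of the middle $\ell$ columns.

Suppose that the next pebble goes to column $s$. Among the first $p+1$ columns of $I$ there is a free column $a\ne s$, and among
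the last $p+1$ there is a free column $b\ne s$. If $[a,b]$ will still contain fewer than $5w$ pebbles, it is the new interval.
Otherwise fewer than $10w$ pebbles lie outside it, so fewer than $5w$ lie on one of its sides. The new interval then has the same
length as $[a,b]$, and it ends at $a$ or starts at $b$, accordingly.

In each case Lemma \ref{lem:move}, applied before the new pebble is placed, moves the crossing to the required column $a$ or $b$.
This gives a new isomorphism $\theta_s$ to $H$. All these isomorphisms preserve the columns, so Duplicator can play the bijection
that agrees with $\theta_s$ on column $s$.

In each round the interval loses at most $2p$ columns and moves by less than $\ell$. So Duplicator survives $r$ rounds. For fixed
$w$ we have $n=O(r^4)$, and hence $\cd{15w-1}G=\Omega(n^{1/4})$. Taking the largest $w$ for which our treewidth bound $6w+O(1)$ is
at most $k$ proves Theorem \ref{thm:lower}.

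\end{document}
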